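\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
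\newcommand{\mW}{\mathcal W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\ca}{\circledast}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\EnrFun}{\mathrm{EnrFun}}
\newcommand{\LMor}{\mathrm{LMor}}
\newcommand{\RMor}{\mathrm{RMor}}
\newcommand{\RMulMor}{\mathrm{RMulMor}}
\DeclareMathOperator*{\colim}{colim}

\title{Enrichment of functor $\infty$-categories via a bar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Heine enriches the $\infty$-category of enriched functors from a small weakly enriched $\infty$-category to a bienriched $\infty$-category. We give a short proof that starts from the definitions. One bar resolution of the ordinary Yoneda embedding expresses the multi-morphism spaces between enriched functors as limits of multi-morphism spaces of the target. We also show by examples that two assumptions, which the original proof uses tacitly, cannot be omitted from the statement.
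\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gepner--Haugseng \cite{GH}, Hinich \cite{Hinich} and Lurie \cite[Definition 4.2.1.28]{HA} give homotopy coherent versions of the notion of enriched category. In each of them one wants the enriched functors between two enriched $\infty$-categories to form an enriched $\infty$-category. Classically this is easy: the object of natural transformations is an equalizer of two products \cite[\S 2.2]{Kelly}. For $\infty$-categories the arguments are less direct. Hinich describes enriched functors as modules over an algebra in a monoidal $\infty$-category of quivers. Haugseng \cite{Haugseng} and Reutter--Zetto \cite{RZ} show that over a suitable presentable base the tensor product of enriched $\infty$-categories preserves colimits in each variable, so that internal homs exist by the adjoint functor theorem.

Heine \cite{Heine} treats bases that need not be presentable or braided. He works with weakly bienriched $\infty$-categories. Such an $\infty$-category $\mN$ has spaces of multi-morphisms $\Mul_\mN(V,X,W;Y)$, where $X,Y$ are objects of $\mN$ and $V,W$ are finite strings of objects of two $\infty$-operads $\mV,\mW$. It is right enriched if these spaces are represented, as functors of $W$, by objects of $\mW$. If $\mM$ is weakly left $\mV$-enriched, the $\infty$-category $\EnrFun_\mV(\mM,\mN)$ of left $\mV$-enriched functors is weakly right $\mW$-enriched for formal reasons \cite[Lemma 3.73]{Heine23}; see \cite{LW} for a counterpart in ordinary category theory. The main theorem of \cite{Heine} asserts that this weak enrichment is an enrichment. It appears there as Theorem 1.1 and, in a general form with two parts, as the first theorem of \S 4.7.

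Heine's proof embeds $\mN$ into presheaves on its bitensored envelope and generates enriched functors under colimits from free ones. It rests on operadic Kan extensions, the universal properties of envelopes, the comparison of weak enrichment with enrichment in presheaves, atomicity of representables, the enriched Yoneda lemma, and monadicity and presentability of $\infty$-categories of enriched functors. In this work we give a proof that uses none of these, and no comparison of models. For monoidal bases the result reads as follows:

\begin{theorem}[Theorem \ref{main}]\label{A}
Let $\mV$ be a locally small monoidal $\infty$-category and $\mW$ a monoidal $\infty$-category with small limits. Suppose that $\mM$ is a small weakly left $\mV$-enriched $\infty$-category with small morphism presheaves and that $\mN$ is $\mV,\mW$-bienriched. Then $\EnrFun_\mV(\mM,\mN)$ is right $\mW$-enriched.
\end{theorem}

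Theorem \ref{main} covers both parts of the general form: it allows $\infty$-operads as bases, only asks $\mN$ to be right enriched, and includes enrichment relative to a localization. It does not require $\mW$ to be closed.

Our hypotheses differ from the printed ones in two places, and in both the printed statement is false.
\begin{enumerate}
\item We say that $\mM$ has \emph{small morphism presheaves} if each $\Mul_\mM(-,X;Y)$ is a small colimit of representables. This is automatic if $\mV$ is small or if $\mM$ is left enriched. The statement in \cite{Heine} only asks these presheaves to have small values, but its proof treats them as small colimits of representables. Example \ref{size} shows that small values do not suffice, even for \cite[Theorem 1.1]{Heine}. They do suffice for that theorem if $\mV$ is presentably monoidal (Proposition \ref{pres}).
\item If $\mW$ is only an $\infty$-operad, both proofs use that its spaces of nullary operations preserve small limits. This is automatic for monoidal $\mW$. It does not follow from the hypotheses of \cite[\S 4.7]{Heine}, and Example \ref{nullary} shows that it is needed.
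\end{enumerate}

We deduce Theorem \ref{A} from a formula that holds without any assumption on size or representability. Let $\El(X,Y)$ be the $\infty$-category of strings $V$ equipped with a multi-morphism $V,X\to Y$ in $\mM$.

\begin{theorem}[Theorem \ref{formula}]\label{B}
Let $S$ be a set of objects of $\mM$ that meets every equivalence class. For left $\mV$-enriched functors $F,G\colon\mM\to\mN$ there is an equivalence, natural in $W$,
\[
\Mul_{\EnrFun_\mV(\mM,\mN)}(F,W;G)\simeq\lim_{[k]\in\Delta}\ \prod_{X_0,\dots,X_k\in S}\ \lim_{\substack{V^j\in\El(X_{j-1},X_j)^\op\\ 1\le j\le k}}\Mul_\mN(V^k\cdots V^1,FX_0,W;GX_k).
\]
\end{theorem}

The idea of the proof is the following. An enriched functor is an ordinary functor on the $\infty$-category $\mM^\ca$ of pairs $(V,X)$, so the left hand side is an end over $\mM^\ca$. This end is too large, since $\mM^\ca$ is as large as $\mV$. Instead of resolving $F$, which requires colimits and tensors in $\mN$, we resolve the ordinary Yoneda embedding of $\mM^\ca$ relative to the morphisms that only change the string $V$. The axioms of a weak enrichment then compute the terms of the resolution.

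Using a bar resolution for this purpose is Heine's idea, and Theorem \ref{B} is a variant of his formula \cite[Corollary 1.10]{Heine} that needs no tensors in $\mN$. For simplicial categories such formulas are the coherent ends of Cordier--Porter \cite{CP}. Resolving relative to a subcategory imitates Hochschild's relative bar construction \cite{Hochschild}, and small presheaves are the standard way of handling a large domain \cite{DL}. Our contribution is the choice of the resolution and the two examples.

\subsection{Notation and terminology}\label{facts}

We work with Grothendieck universes of small and large sets and write $\mS$ for the $\infty$-category of small spaces. We write $\mP(\mC)$ for the $\infty$-category of presheaves on $\mC$, with values in a universe in which all $\infty$-operads and weakly enriched $\infty$-categories under discussion are small. The Yoneda embedding is $y$, and $\iota_!$ is the left adjoint of restriction $\iota^*$ along a functor $\iota$. We write $\Map_{/H}$ for the space of maps over an object $H$.

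Besides the basic theory of limits, Kan extensions and fibrations \cite{HTT}, we use four facts about ordinary $\infty$-categories.
\begin{itemize}
\item[(a)] For functors $F,G\colon\mC\to\mD$ the space $\Map(F,G)$ is the end of $\mD(F-,G-)$, that is, the space of maps $\mC(-,-)\to\mD(F-,G-)$ of functors on $\mC^\op\times\mC$. This is natural in $F$, $G$ and $\mD$ \cite[Proposition 5.1]{GHN}.
\item[(b)] Let $q\colon\mD\to\mB$ and $G\colon\mC\to\mD$ be functors. If all components of a transformation $H\to qG$ have $q$-cartesian lifts with the targets prescribed by $G$, these lifts form a unique transformation, which is cartesian for $\Fun(\mC,q)$. Indeed, the $\infty$-category of $q$-cartesian arrows embeds fully faithfully into $\Fun([1],\mB)\times_\mB\mD$, and the last claim follows from (a). The dual statement holds as well.
\item[(c)] Let $R$ be a conservative, colimit preserving functor between cocomplete $\infty$-categories, with left adjoint $L$. Every object $A$ of its source is the colimit of the bar construction $[k]\mapsto(LR)^{k+1}A$, via the iterated counits \cite[Theorem 4.7.3.5, Example 4.7.2.7]{HA}.
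\item[(d)] If $c\colon\mD\to\mC$ is the right fibration classified by a presheaf $Q$, then $c_!$ induces an equivalence $\mP(\mD)\simeq\mP(\mC)_{/Q}$, whose inverse takes fibers \cite[Corollary 5.1.6.12]{HTT}.
\end{itemize}

\section{Enrichment}

In this section we recall the definitions of \cite{Heine23} and \cite{Heine} in the form in which we use them. We use no result of these papers.

\subsection{Weak enrichment}

\begin{notation}
A morphism $[n]\to[k]$ of $\Ass=\Delta^\op$ is given by an order preserving map $\alpha\colon[k]\to[n]$. It is \emph{inert} if $\alpha$ is the inclusion of an interval. It \emph{preserves the minimum} if $\alpha(0)=0$ and \emph{preserves the maximum} if $\alpha(k)=n$. We use the last two terms also for morphisms lying over $\alpha$.

Let $\mV^\ot\to\Ass$ be a non-symmetric $\infty$-operad \cite{GH}. Its objects over $[n]$ are the strings $V=(V_1,\dots,V_n)$ of objects of $\mV$. Inert morphisms have cocartesian lifts, again called inert, which pass to substrings. The space of morphisms $V\to U$ over $\alpha$ is
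\begin{equation}\label{segal}
\prod_{j=1}^k\Mul_\mV(V_{\alpha(j-1)+1},\dots,V_{\alpha(j)};U_j).
\end{equation}
Let $\mV^\ot_{\min},\mV^\ot_{\max}\subset\mV^\ot$ be the wide subcategories of morphisms that preserve the minimum and the maximum, respectively. The empty string $\emptyset$ is final in both. Their intersection is denoted by $\Env(\mV)$. It contains $\mV$ as the full subcategory of strings of length one.

We call the elements of $\mV^\ot(V,\emptyset)=\{0,\dots,n\}$ the \emph{cuts} of $V$. Let $c\colon\Cut(\mV)\to\mV^\ot_{\max}$ be the right fibration classified by the presheaf of cuts.
\end{notation}

\begin{lemma}\label{cut}
The inert morphisms from $V$ to $V_{\le i}=(V_1,\dots,V_i)$ and to $V_{>i}=(V_{i+1},\dots,V_n)$ are natural in $(V,i)\in\Cut(\mV)$ and give an equivalence $\Cut(\mV)\simeq\mV^\ot_{\max}\times\Env(\mV)$.
\end{lemma}

\begin{proof}
A morphism $(V,i)\to(U,j)$ is a morphism $V\to U$ over a map $\alpha\colon[k]\to[n]$ with $\alpha(j)=i$ and $\alpha(k)=n$. Such an $\alpha$ amounts to a map of intervals $[0,j]\to[0,i]$ preserving the maximum and a map $[j,k]\to[i,n]$ preserving both ends. So the inclusions $[0,i]\subset[n]\supset[i,n]$ are natural, and (b) provides the functor. It is essentially surjective, and it is fully faithful by \eqref{segal}.
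\end{proof}

Under this equivalence $c$ becomes the concatenation functor $(U,V)\mapsto UV$.

The following is \cite[Definition 3.3]{Heine23}, in the terminology of \cite{Heine}:

\begin{definition}\label{weak}
Let $\mV^\ot,\mW^\ot$ be $\infty$-operads. A \emph{truncation} in $\mV^\ot\times\mW^\ot$ is a pair of inert morphisms that belongs to $\mV^\ot_{\max}\times\mW^\ot_{\min}$. A functor $q\colon\mN^\ca\to\mV^\ot\times\mW^\ot$, with fiber $\mN$ over $(\emptyset,\emptyset)$, is a \emph{weakly bienriched $\infty$-category} if:
\begin{enumerate}
\item Truncations have $q$-cocartesian lifts, which we also call truncations.
\item The functor $q$ and truncation into $\mN$ induce equivalences $\mN^\ca_{[n],[m]}\simeq\mV^\ot_{[n]}\times\mN\times\mW^\ot_{[m]}$.
\item Every truncation with target in $\mN$ is $q$-cartesian.
\end{enumerate}
It is \emph{small} if $\mN$ is small and $\mN^\ca,\mV^\ot,\mW^\ot$ are locally small. It is \emph{weakly left enriched} if $\mW^\ot$ is the initial $\infty$-operad $\{\emptyset\}$, and \emph{weakly right enriched} if $\mV^\ot$ is.
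\end{definition}

\begin{lemma}\label{both}
A functor $q\colon\mN^\ca\to\mV^\ot\times\mW^\ot$ is a weakly bienriched $\infty$-category if and only if truncations have $q$-cocartesian lifts and $q$-cartesian lifts, and the two kinds of lifts coincide.
\end{lemma}

\begin{proof}
Let $q$ be weakly bienriched. A truncation $A\to A'$ followed by the truncation of $A'$ into $\mN$ is a truncation, so $A\to A'$ is cartesian by (3) and cancellation. By (2), transport along a truncation is an equivalence between fibers of $q$. Hence there is a cocartesian lift with any given target, and by uniqueness these are all the cartesian lifts.

Conversely, the condition contains (1) and (3) and makes the functor of (2) essentially surjective. Let $A,B$ lie over $([n],[m])$, with truncations $A\to X$ and $B\to Y$ into $\mN$. Since $B\to Y$ is cartesian, a morphism $A\to B$ in $\mN^\ca_{[n],[m]}$ amounts to a morphism $qA\to qB$ in $\mV^\ot_{[n]}\times\mW^\ot_{[m]}$ and a morphism $A\to Y$ over the truncation. Since $A\to X$ is cocartesian, the latter amounts to a morphism $X\to Y$ in $\mN$.
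\end{proof}

\begin{notation}
For $X\in\mN$ let $(V,X,W)\to X$ be the cartesian lift of the truncation $(V,W)\to(\emptyset,\emptyset)$. By (b) the object $(V,X,W)$ is functorial in $(V,W)\in\mV^\ot_{\max}\times\mW^\ot_{\min}$. This functor sends all morphisms to cartesian ones, and hence truncations to truncations. Let
\[
\Mul_\mN(V,X,W;Y)\subset\mN^\ca((V,X,W),Y)
\]
be the subspace lying over the first cut of $V$ and the last cut of $W$. It is a presheaf in $(V,W)\in\Env(\mV)\times\Env(\mW)$. We omit empty strings from the notation.
\end{notation}

\subsection{Enrichment}

\begin{definition}
Let $\mN^\ca\to\mV^\ot\times\mW^\ot$ be a weakly bienriched $\infty$-category.
\begin{enumerate}
\item It is \emph{right enriched} if each presheaf $\Mul_\mN(V,X,-;Y)$ on $\Env(\mW)$ is represented by an object $\RMulMor_\mN(V,X;Y)$ of $\mW$. For $V=\emptyset$ we write $\RMor_\mN(X,Y)$.
\item It is \emph{left enriched} if each presheaf $\Mul_\mN(-,X,W;Y)$ on $\Env(\mV)$ is represented by an object of $\mV$. For $W=\emptyset$ we write $\LMor_\mN(X,Y)$. It is \emph{bienriched} if it is left and right enriched.
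\item It is \emph{right $T$-enriched}, for a set $T$ of morphisms of $\mP(\Env(\mW))$, if each presheaf $\Mul_\mN(V,X,-;Y)$ is $T$-local.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite[\S 3.1]{Heine} condition (3) is phrased as locality of $Y$ for the morphisms $P\ot X\ot g$ of presheaves on the envelope of $\mN$, where $g\in T$ and $P\in\mP(\Env(\mV))$. The action preserves colimits in each variable, so it suffices to test representable $P$, which is our condition.
\end{remark}

\begin{definition}
Let $\mM^\ca\to\mV^\ot$ be weakly left enriched. For $X,Y\in\mM$ let $\El(X,Y)\to\Env(\mV)$ be the right fibration classified by $\Mul_\mM(-,X;Y)$. We denote its objects by their underlying strings. We say that $\mM$ has \emph{small morphism presheaves} if each $\Mul_\mM(-,X;Y)$ is a small colimit of representables. Equivalently, by (d), each $\El(X,Y)$ receives a cofinal functor from a small $\infty$-category.
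\end{definition}

\begin{example}
If $\mV^\ot$ and $\mM$ are small, so is $\El(X,Y)$. If $\mM$ is left enriched, $\LMor_\mM(X,Y)$ is a final object of $\El(X,Y)$. In both cases $\mM$ has small morphism presheaves.
\end{example}

\begin{definition}
An $\infty$-operad $\mW^\ot$ is \emph{complete} if $\mW$ has small limits and $\Mul_\mW(W;-)$ preserves them for every string $W$.
\end{definition}

\begin{example}\label{complete}
A monoidal $\infty$-category with small limits is complete, since $\Mul_\mW(W;-)$ is corepresented by $W_1\ot\dots\ot W_m$. In \cite[\S 4.7]{Heine} the $\infty$-operad $\mW^\ot$ is assumed to be right enriched in itself and to have small limits that are preserved by all $\RMor_\mW(X,-)$. This gives our condition for $m\ge1$, because
\[
\Mul_\mW(W_1,\dots,W_m;-)\simeq\mW(W_m,-)\circ\RMor_\mW(W_{m-1},-)\circ\dots\circ\RMor_\mW(W_1,-).
\]
So such an $\infty$-operad is complete if and only if $\Mul_\mW(\emptyset;-)$ preserves small limits.
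\end{example}

\subsection{Enriched functors}

From now on $p\colon\mM^\ca\to\mV^\ot$ is a weakly left enriched $\infty$-category and $q\colon\mN^\ca\to\mV^\ot\times\mW^\ot$ is a weakly bienriched $\infty$-category.

\begin{definition}
A \emph{left $\mV$-enriched functor} $\mM\to\mN$ is a functor $F\colon\mM^\ca\to\mN^\ca$ that lifts $(p,\emptyset)$ and preserves truncations.
\end{definition}

By Lemma \ref{both} such a functor satisfies $F(V,X)\simeq(V,FX)$, naturally in $V\in\mV^\ot_{\max}$.

\begin{construction}\label{fun}
Consider the projection
\[
\mW^\ot\times_{\Fun(\mM^\ca,\mV^\ot\times\mW^\ot)}\Fun(\mM^\ca,\mN^\ca)\to\mW^\ot,
\]
where the pullback is taken along $W\mapsto(p,W)$. By (b) it has cartesian and cocartesian lifts of truncations, and both are formed objectwise. So it is weakly right enriched by Lemma \ref{both}. Let $\EnrFun_\mV(\mM,\mN)^\ca$ be the full subcategory of the objects $(F,W)$ for which $F$ is a left $\mV$-enriched functor. It is again weakly right enriched, and the functor $(F,W)$ sends $(V,X)$ to $(V,FX,W)$.

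The pullback is the value at $\mN^\ca$ of the right adjoint of $\mM^\ca\times(-)$, viewed as a functor from $\infty$-categories over $\mW^\ot$ to $\infty$-categories over $\mV^\ot\times\mW^\ot$. Hence this is the weak enrichment of \cite[\S 4.1]{Heine}.
\end{construction}

\section{Enrichment on $\infty$-categories of enriched functors}

In this section we compute the multi-morphism spaces of Construction \ref{fun} (Theorem \ref{formula}) and deduce the main theorem (Theorem \ref{main}).

\subsection{A resolution of the Yoneda embedding}

The first lemma involves no enrichment.

\begin{lemma}\label{bar}
Let $\iota\colon\mR\to\mC$ be an essentially surjective functor and $\Lambda=\iota_!\iota^*\colon\mP(\mC)\to\mP(\mC)$. There is an equivalence, natural in the functor $K\colon\mC\to\mP(\mC)$,
\[
\Map(y,K)\simeq\lim_{[k]\in\Delta}\Map(\Lambda^ky\iota,K\iota).
\]
Its $k$-th component restricts along $\iota$ and precomposes with the iterated counit $\Lambda^k\to\id$.
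\end{lemma}

\begin{proof}
The functor $\iota^*$ is conservative and preserves colimits. So (c), applied to postcomposition with $\iota^*$, gives $y\simeq\colim_{[k]\in\Delta^\op}\Lambda^{k+1}y$.

For $r\in\mR$ the functor $\mC(\iota r,-)$ is the left Kan extension of $\mR(r,-)$ along $\iota$. In other words, the unit $y_\mR\to\iota^*\iota_!y_\mR\simeq\iota^*y\iota$ exhibits $\iota^*y$ as the left Kan extension of $y_\mR$ along $\iota$. Applying the colimit preserving functor $\Lambda^k\iota_!$, we see that $\Lambda^{k+1}y$ is the left Kan extension of $\Lambda^ky\iota$. Hence $\Map(\Lambda^{k+1}y,K)\simeq\Map(\Lambda^ky\iota,K\iota)$. The last claim follows from the triangle identity.
\end{proof}

We will apply Lemma \ref{bar} to the functors
\[
\iota_Z\colon\mV^\ot_{\max}\to\mM^\ca,\qquad V\mapsto(V,Z),\qquad Z\in\mM.
\]
The second lemma says that a morphism $(V,Z)\to(U,X)$ consists of a cut $i$ of $V$, a morphism $V_{\le i}\to U$ preserving the maximum, and a multi-morphism $V_{>i},Z\to X$.

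\begin{lemma}\label{split}
For $Z,X\in\mM$ there is an equivalence in $\mP(\mV^\ot_{\max})$, natural in $U\in\mV^\ot_{\max}$,
\[
\colim_{V\in\El(Z,X)}y(UV)\simeq\iota_Z^*\,y(U,X).
\]
Its component at $V$ is a morphism $(UV,Z)\to(U,X)$ that preserves the minimum.
\end{lemma}

\begin{proof}
Since $(U,X)\to X$ is $p$-cartesian, we have
\[
\mM^\ca((V,Z),(U,X))\simeq\mV^\ot(V,U)\times_{\mV^\ot(V,\emptyset)}\mM^\ca((V,Z),X).
\]
So $\iota_Z^*y(U,X)$ lies over the presheaf of cuts. The morphisms $V\to V_{\le i}$ and $(V,Z)\to(V_{>i},Z)$ are cocartesian over $\Ass$. Precomposition with them therefore identifies the fiber over a cut $i$ with
\[
\mV^\ot_{\max}(V_{\le i},U)\times\Mul_\mM(V_{>i},Z;X),
\]
naturally in $(V,i)$ and $U$. Under Lemma \ref{cut} this presheaf on $\Cut(\mV)$ is the colimit over $V\in\El(Z,X)$ of the presheaves represented by $(U,V)\in\mV^\ot_{\max}\times\Env(\mV)$. By (d), applying $c_!$ gives the equivalence. The component at $V$ lies over the inert morphism $UV\to U$, which preserves the minimum.
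\end{proof}

\subsection{A limit formula for multi-morphism spaces}

\begin{theorem}\label{formula}
Let $S$ be a set of objects of $\mM$ that meets every equivalence class, and let $F,G\colon\mM\to\mN$ be left $\mV$-enriched functors. There is an equivalence of presheaves on $\Env(\mW)$
\[
\Mul_{\EnrFun_\mV(\mM,\mN)}(F,-;G)\simeq\lim_{[k]\in\Delta}\ \prod_{X_0,\dots,X_k\in S}\ \lim_{\substack{V^j\in\El(X_{j-1},X_j)^\op\\ 1\le j\le k}}\Mul_\mN(V^k\cdots V^1,FX_0,-;GX_k).
\]
\end{theorem}

\begin{proof}
For $W\in\Env(\mW)$ define functors $H,K\colon\mM^\ca\to\mP(\mM^\ca)$ as follows. We set $H(B)(A)=\mV^\ot(pA,pB)$, and we let
\[
K(B)(A)\subset\mN^\ca((F,W)(A),G(B))
\]
be the subspace lying over the last cut of $W$. The functors $p$ and $q$ induce maps $y\to H$ and $K\to H$. Only $K$ depends on $W$, and every equivalence below is natural in $W$.

By Construction \ref{fun} the space $\Mul(F,W;G)$ is the fiber of $\Map((F,W),G)\to\Map((p,W),(p,\emptyset))$ over the identity of $p$ and the last cut of $W$. By (a) this fiber is $\Map_{/H}(y,K)$.

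The functor $\iota=(\iota_X)_{X\in S}\colon\coprod_S\mV^\ot_{\max}\to\mM^\ca$ is essentially surjective by Definition \ref{weak} (2). Applying Lemma \ref{bar} to $K\to H$ and taking fibers, we obtain
\begin{equation}\label{one}
\Mul(F,W;G)\simeq\lim_{[k]\in\Delta}\ \prod_{X\in S}\Map_{/H\iota_X}(\Lambda^ky\iota_X,K\iota_X).
\end{equation}

The functor $G$ sends the truncation $(U,X)\to X$ to a $q$-cartesian morphism. So $K\iota_X\to H\iota_X$ is a pullback of the map of constant functors $K(X)\to H(X)$. Since $\emptyset$ is final in $\mV^\ot_{\max}$, a map to a constant functor is determined by its value at $\emptyset$. Thus
\begin{equation}\label{two}
\Map_{/H\iota_X}(\Lambda^ky\iota_X,K\iota_X)\simeq\Map_{/H(X)}(\Lambda^ky(X),K(X)).
\end{equation}

We have $\Lambda=\coprod_{Z\in S}\iota_{Z!}\iota_Z^*$. So Lemma \ref{split} gives $\Lambda y(U,X)\simeq\coprod_{Z\in S}\colim_{V\in\El(Z,X)}y(UV,Z)$, naturally in $U$. As $\Lambda$ preserves colimits, induction on $k$ gives, with $X_k=X$,
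\begin{equation}\label{three}
\Lambda^ky(X)\simeq\coprod_{X_0,\dots,X_{k-1}\in S}\ \colim_{\substack{V^j\in\El(X_{j-1},X_j)\\ 1\le j\le k}}y(V^k\cdots V^1,X_0).
\end{equation}
On each term the iterated counit to $y(X)$ is a composite of morphisms that preserve the minimum. So the map from this term to $H(X)$ selects the first cut of $V^k\cdots V^1$. By the Yoneda lemma,
\[
\Map_{/H(X)}\bigl(y(V^k\cdots V^1,X_0),K(X)\bigr)\simeq\Mul_\mN(V^k\cdots V^1,FX_0,W;GX).
\]
Substituting \eqref{three} into \eqref{two}, and \eqref{two} into \eqref{one}, proves the theorem.
\end{proof}

\subsection{Existence of morphism objects}

\begin{theorem}\label{main}
Let $\mV^\ot,\mW^\ot$ be $\infty$-operads, $\mM^\ca\to\mV^\ot$ a weakly left enriched $\infty$-category and $\mN^\ca\to\mV^\ot\times\mW^\ot$ a weakly bienriched $\infty$-category.
\begin{enumerate}
\item If $\mN$ is right $T$-enriched, so is $\EnrFun_\mV(\mM,\mN)$.
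\item Suppose that $\mM$ is small and has small morphism presheaves, and that $\mW^\ot$ is complete. If $\mN$ is right enriched, so is $\EnrFun_\mV(\mM,\mN)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): This follows from Theorem \ref{formula}, since $T$-local presheaves are closed under limits.

(2): In Theorem \ref{formula} we can take $S$ small and replace each $\El(X_{j-1},X_j)$ by a small $\infty$-category that maps cofinally to it. Then $\Mul(F,-;G)$ is built by small limits from presheaves represented by objects of $\mW$. Completeness says that $\mW$ has small limits and that the fully faithful functor $\mW\to\mP(\Env(\mW))$ preserves them. So $\Mul(F,-;G)$ is represented by an object of $\mW$.
\end{proof}

In view of Example \ref{complete} this proves Theorem \ref{A}. If $\mM$ is left enriched, the innermost limit of Theorem \ref{formula} is evaluation at the final objects of the $\El(X_{j-1},X_j)$, which gives the following:

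\begin{corollary}
Let $\mM$ be small and left enriched, $\mN$ right enriched, $\mW^\ot$ complete and $S$ small. Then $\RMor_{\EnrFun_\mV(\mM,\mN)}(F,G)$ is the following limit in $\mW$:
\[
\lim_{[k]\in\Delta}\ \prod_{X_0,\dots,X_k\in S}\RMulMor_\mN\bigl(\LMor_\mM(X_{k-1},X_k),\dots,\LMor_\mM(X_0,X_1),FX_0;GX_k\bigr).
\]
\end{corollary}

For a presentably monoidal base and a bienriched target no assumption on the morphism presheaves is needed:

\begin{proposition}\label{pres}
Let $\mV^\ot$ be presentably monoidal, $\mW^\ot$ complete, $\mM$ small and $\mN$ bienriched. Then $\EnrFun_\mV(\mM,\mN)$ is right enriched.
\end{proposition}

\begin{proof}
Choose a small dense full subcategory of $\mV$, and let $\mV_0$ be its closure under the unit and tensor products. It is again small and dense \cite[Proposition 4.3.2.8]{HTT}. For a string $V$ the $\infty$-category $\Env(\mV_0)_{/V}$ contains $\prod_i(\mV_0)_{/V_i}$ as a reflective, hence cofinal, subcategory: the reflection tensors together the entries that map to each $V_i$. As $\ot$ preserves small colimits in each variable, the tensor product functor $\bigotimes\colon\Env(\mV)\to\mV$ is therefore left Kan extended from $\Env(\mV_0)$.

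In the innermost limit of Theorem \ref{formula} fix $W$ and all strings but $V^j$. Since $\mN$ is left enriched, the resulting presheaf $\Phi$ on $\Env(\mV)$ has the form $\mV(A\ot\bigotimes(-)\ot A',B)$ for some $A,A',B\in\mV$. So $\Phi$ is right Kan extended from $\Env(\mV_0)$. Hence
\[
\lim_{\El(X_{j-1},X_j)^\op}\Phi\simeq\Map(\Mul_\mM(-,X_{j-1};X_j),\Phi)
\]
does not change if we restrict to the part of $\El(X_{j-1},X_j)$ over $\Env(\mV_0)$, which is small. Doing so for one $j$ after the other makes all limits small, and we conclude as in Theorem \ref{main} (2).
\end{proof}

\section{Necessity of the assumptions}

In this section we show that the two assumptions discussed in the introduction cannot be dropped. Nothing here is used in the proofs above. The first example satisfies all hypotheses of \cite[Theorem 1.1]{Heine}.

\begin{example}\label{size}
Let $I$ be a large set that is not small, and let $\Gamma=\bigoplus_I\bZ$. Let $\mJ$ be the poset of finite subsets of $I$, with an arrow $J\to J'$ if $J\supset J'$, monoidal under union. Put $\mV=\mJ\times\mS$ and $\mW=\mS$, where $\mS$ is cartesian monoidal. Then $\mV$ is locally small, and $\mW$ is closed and has small limits.

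Let $\mN=\mS$ with the biaction $(J,L)\ot X\ot L'=L\times X\times L'$. It is bienriched, because $\mS$ is closed and the projection $\mV\to\mS$ has the right adjoint $L\mapsto(\emptyset,L)$.

Let $f$ be a morphism of $\mV^\ot$ over $\alpha\colon[k]\to[n]$ with source $((J_1,L_1),\dots,(J_n,L_n))$. Put $J(f)=\bigcup_{i>\alpha(k)}J_i$. Then $J(gf)\supset J(g)\cup J(f)$. So the pairs $(f,\gamma)$ with $\gamma$ supported in $J(f)$ are the morphisms of a wide subcategory $\mM^\ca\subset\mV^\ot\times B\Gamma$. Composing $f$ with a truncation $t$ on either side does not change $J(f)$, so $(t,0)$ is both cartesian and cocartesian. By Lemma \ref{both}, $\mM$ is weakly left enriched. It is small, having one object and countable multi-morphism sets.

We claim that $\EnrFun_\mV(\mM,\mN)$ has a mapping space that is not small. Then it is not right enriched in $\mS$, since otherwise $\Map(F,G)\simeq\Mul_\mS(\emptyset;\RMor(F,G))$ would be small for all $F,G$.

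Let $\mN^\ca_\emptyset$ be the fiber of $\mN^\ca$ over $\emptyset\in\mW^\ot$. Its objects $(V,*)$ span a copy of $\mV^\ot$. The right action on these objects gives a functor $\tau\colon\mV^\ot\times\mS\to\mN^\ca_\emptyset$ over $\mV^\ot$ that preserves truncations. Since $\mJ=\mJ\times\{*\}$ acts trivially, $\tau$ is an equivalence over $\mJ^\ot$. Every functor $\phi\colon B\Gamma\to\mS$ gives an enriched functor $\tau\circ(\id\times\phi)\colon\mM^\ca\to\mN^\ca$. Let $\mM_\mJ^\ca$ be the part of $\mM^\ca$ over $\mJ^\ot$. Restricting to it and projecting to $\mS$, we obtain functors
\[
\Fun(B\Gamma,\mS)\to\EnrFun_\mV(\mM,\mN)\to\Fun(\mM^\ca_\mJ,\mS),
\]
whose composite is restriction along the projection $\pi\colon\mM_\mJ^\ca\to B\Gamma$. On homotopy classes of maps from the constant functor $*$ to the constant functor $B\bZ$ the composite induces
\[
\pi^*\colon\mathrm{Hom}(\Gamma,\bZ)\to H^1(|\mM_\mJ^\ca|;\bZ).
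\]
For $i\in I$ let $f$ be the first cut of the string of length one on $\{i\}$. The parallel morphisms $(f,0)$ and $(f,e_i)$ form a loop that $\pi$ sends to the generator $e_i\in\Gamma$. So $\pi^*$ is injective. As $\mathrm{Hom}(\Gamma,\bZ)=\bZ^I$ is not small, the claim follows.
\end{example}

The second example satisfies all hypotheses of part (2) of the theorem in \cite[\S 4.7]{Heine}, and everything in it is small.

\begin{example}\label{nullary}
Let $\mW^\ot$ be the operad whose colors are the real numbers $0\le a\le1$, and in which $\Mul_\mW(a_1,\dots,a_m;b)$ is a point if some $a_i$ is $0$, or if $b>0$ and all $a_i\le b$, and is empty otherwise. These operations are closed under composition. The underlying category is the unit interval with its usual order, which has all limits. The operad is right enriched in itself, with
\[
\RMor_\mW(a,b)=\begin{cases}1&\text{if }a=0,\\ b&\text{if }0<a\le b,\\ 0&\text{if }a>b,\end{cases}
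\]
and each $\RMor_\mW(a,-)$ preserves infima.

Let $\mV^\ot$ be the initial $\infty$-operad, $\mM$ the set of positive integers, $\mN=\mW$ and $F(n)=1/n$. Then
\[
\Mul_{\EnrFun_\mV(\mM,\mN)}(F,W;F)\simeq\prod_{n\ge1}\Mul_\mW(W;1/n).
\]
Strings of length one show that only the color $0$ could represent this presheaf. But its value at the empty string is a point, while $\Mul_\mW(\emptyset;0)$ is empty. So $\EnrFun_\mV(\mM,\mN)$ is not right enriched.
\end{example}

\end{document}
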